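\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{rem*}{\textsc{Remark}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cp}{\overline{\mathbb{C}}}
\newcommand{\re}{\operatorname{Re}}

\title{Poles of Painlev\'e I and Coverings of the Sphere.\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The poles of a solution of Painlev\'e I correspond to coverings of the sphere with five transcendental singularities and no critical points. For the tritronqu\'ee solution these coverings are limits of Belyi functions. We give a short and self-contained proof. A contour integral replaces the WKB analysis near a pole, and a convexity argument replaces the nonlinear steepest descent method.
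\end{abstract}

\section{Introduction}

We consider the problem of describing all the poles of a given solution of the first Painlev\'e equation (P-I)
\begin{equation*}
y''(\lambda)=6y^2(\lambda)-\lambda\,,\quad \lambda\in\bb{C}\,,
\end{equation*}
and especially those of Boutroux's tritronqu\'ee solution. Masoero \cite{masoero} gave an answer in terms of branched coverings of the sphere, which we state as the Main Theorem in Section \ref{sec:statement}. It rests on three results, quoted in \cite{masoero} from earlier work.

\begin{itemize}
\item[I] \emph{A point $a$ is a pole of $y$ if and only if, for some $b$, the cubic oscillator}
\begin{equation}\label{eq:cubic}
\psi''=(4z^3-2az-28b)\,\psi
\end{equation}
\emph{has the monodromy data of $y$.} This was stated by D.~and G.~Chudnovsky \cite{chud} and proved in \cite{piwkb}. The linear problem of P-I degenerates as $\lambda\to a$, and that proof follows its solutions through the limit by WKB estimates. For the converse it constructs a second solution of P-I with a prescribed pole and uses the injectivity of the monodromy map.

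\item[II] \emph{Two Stokes multipliers of the tritronqu\'ee solution vanish.} Kapaev \cite{kapaev} proves this by the Deift--Zhou analysis of a Riemann--Hilbert problem, with a $g$-function, an Airy parametrix and a singular integral equation.

\item[III] \emph{The coverings with five transcendental singularities and no critical points are the ratios of solutions of cubic oscillators, and they are limits of rational functions.} This is due to Nevanlinna \cite{nev32} and Elfving \cite{elfving}. See \cite{eremenko} for a survey and \cite{biswas,cui,langley} for other treatments.
\end{itemize}

We prove all three. The simplification is in I and II, and it comes from using the linear equation in $\lambda$ as much as the one in $z$.

\begin{itemize}
\item[I] As in \cite{piwkb}, the solutions of (\ref{eq:cubic}) are the residues at $\lambda=a$ of the solutions of the linear problem. But a residue is an integral over a \emph{fixed} circle, on which nothing degenerates. Hence it inherits the decay of the integrand, and there is no limit to take. The converse is a direct application of Liouville's theorem.

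\item[II] Along two rays of the $\lambda$-plane, the linear problem has a solution $\phi$ for which $|\phi|^2$ is convex and decreasing. This monotonicity forces $\phi$ to decay in two different Stokes sectors, which means that a Stokes multiplier vanishes. Kapaev's method also gives exponentially small corrections to $y$; ours does not, and they are not needed.

\item[III] Here the method is Nevanlinna's. We give a complete proof, which is short because it uses only one combinatorial fact: the singularities are paths in a tree.
\end{itemize}

Apart from textbook facts on holomorphic functions and linear differential equations, we use only the Liouville--Green formula (\ref{eq:LG}) for a fixed potential, which is already needed to define the monodromy data. We never need it to be uniform in a parameter.

The paper is organized as follows. Section \ref{sec:statement} contains the definitions and the statement. Step I is carried out in Section \ref{sec:cubic}, step III in Sections \ref{sec:coverings} and \ref{sec:comb}, and step II in Section \ref{sec:tri}, where the proof ends. Section \ref{sec:complements} contains short proofs of two further results of \cite{masoero}, on labelling the poles and on computing the rational approximants.

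\section{Painlev\'e I and the Main Theorem}\label{sec:statement}

Solutions of P-I are meromorphic in $\bb{C}$ \cite{gromak}. Near a pole $a$, the equation gives
\begin{equation}\label{eq:laurent}
y=t^{-2}+\frac{a}{10}t^2+\frac16t^3+bt^4+O(t^5)\,,\quad t=\lambda-a\,,
\end{equation}
for some $b\in\bb{C}$. The other points $\lambda$ are called \emph{regular}. The \emph{tritronqu\'ee solution} is the one with $y\sim-\sqrt{\lambda/6}$ as $\lambda\to\infty$, $|\arg\lambda|<4\pi/5$ \cite{boutroux,joshi}. To a solution $y$ and a regular point $\lambda$ one attaches the \emph{perturbed oscillator}
\begin{equation}\label{eq:pert}
\psi''=\Big(4z^3-2\lambda z+h+\frac{y'}{z-y}+\frac{3}{4(z-y)^2}\Big)\psi\,,\quad h=y'^2-4y^3+2\lambda y\,.
\end{equation}

\paragraph{Monodromy data}
Let $Q$ be a rational function with $Q\sim cz^d$ at infinity, $c>0$, $d\ge0$. Let $\ell_k$ be the ray $\arg z=\frac{2\pi k}{d+2}$ and $W_k$ the closed sector between $\ell_k$ and $\ell_{k+1}$. The Liouville--Green formula \cite[Chapter 6]{olver} says that $\psi''=Q\psi$ has a solution with
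\begin{equation}\label{eq:LG}
\psi_k\sim Q^{-1/4}\exp\Big(-\int^z Q^{1/2}\Big)\,,\quad z\to\infty\,,\quad \Big|\arg z-\frac{2\pi k}{d+2}\Big|\le\frac{3\pi}{d+2}-\e\,,
\end{equation}
for every $\e>0$, where the root is chosen so that $\psi_k$ decays along $\ell_k$. The solutions $\psi_{k\pm1}$ grow along $\ell_k$. Hence the only solutions that stay bounded along $\ell_k$ are the multiples of $\psi_k$, which are called \emph{subdominant} on $\ell_k$. For (\ref{eq:pert}), and for (\ref{eq:cubic}) with $\lambda=a$, the formula reads, up to a constant factor,
\begin{equation}\label{eq:asym}
\psi_k\sim z^{-3/4}e^{(-1)^{k+1}\theta}\,,\quad \theta=\tfrac45z^{5/2}-\lambda z^{1/2}\,,\quad \Big|\arg z-\frac{2\pi k}{5}\Big|\le\frac{3\pi}{5}-\e\,.
\end{equation}

The ratios $f=\phi/\chi$ of independent solutions of $\psi''=Q\psi$ are exactly the solutions of
\begin{equation*}
\{f,z\}:=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2=-2Q\,,
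\end{equation*}
and any two of them differ by a M\"obius transformation. Along $\ell_k$, the function $f$ tends to the \emph{asymptotic value} $w_k\in\cp$ for which $\phi-w_k\chi$ is subdominant ($\chi$, if $w_k=\infty$). Thus $w_k\ne w_{k+1}$.

The \emph{monodromy data} of (\ref{eq:cubic}) or (\ref{eq:pert}) are the quintuplet $(w_k)_{k\in\bb{Z}_5}$ up to M\"obius transformations. Those of (\ref{eq:pert}) do not depend on $\lambda$ (Lemma \ref{lem:iso} below) and are called the monodromy data of $y$.

\paragraph{Coverings}
Let $f:\bb{C}\to\cp$ be meromorphic and not rational. It is a \emph{branched covering} if it is a covering map over the complement of a finite set, and the smallest such set $B$ is the \emph{branching locus}. Two functions are \emph{equivalent} if they differ by an affine change of $z$. A \emph{transcendental singularity} over $w$ is a nested family of components $U(\e)$ of the preimages of the $\e$-discs about $w$, with empty intersection.

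We recall some basic facts \cite[Chapter XI]{nevbook}. The sets $U(\e)$ leave every compact set as $\e\to0$. Every curve tending to infinity along which $f\to w$ determines a singularity over $w$, and every singularity arises in this way. If the critical points and the singularities lie over a finite set, then $f$ is a branched covering and their values form $B$. Finally, suppose that a branched covering has no critical points, and let $D$ be a small disc about $w\in B$. Then each component of $f^{-1}(D)$ either is mapped bijectively onto $D$ or is a universal covering of $D\setminus\{w\}$. We identify the components of the second kind with the singularities over $w$.

\begin{main}
\begin{itemize}
\item[(i)] A meromorphic function $f$ is a branched covering with five transcendental singularities and no critical points if and only if, after an affine change of $z$,
\begin{equation}\label{eq:norm}
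\{f,z\}=-2\,(4z^3-2az-28b)
\end{equation}
for some $a,b\in\bb{C}$. When (\ref{eq:norm}) holds we call $f$ normalized.

\item[(ii)] A solution $y$ of P-I has a pole at $a$, with coefficient $b$ in (\ref{eq:laurent}), if and only if (\ref{eq:cubic}) has the monodromy data of $y$. If $(w_k)$ represents these data, then $f\mapsto a$ is a bijection from the normalized coverings with asymptotic values $(w_k)$ onto the poles of $y$.

\item[(iii)] The monodromy data of the tritronqu\'ee solution are represented by
\begin{equation}\label{eq:tri}
w_0=0\,,\quad w_1=w_{-2}=1\,,\quad w_2=w_{-1}=\infty\,.
\end{equation}
Its poles are in bijection with the coverings that have five transcendental singularities, lying over $0,1,\infty$, and no critical points. Here coverings are taken up to equivalence and up to the M\"obius transformations permuting $0,1,\infty$.

\item[(iv)] Every covering as in (i) is the limit, locally uniformly in the spherical metric, of the rational functions obtained by doubling finite portions of its line complex (Section \ref{sec:doubling}). These have five critical points and the same branching locus as $f$. For the poles of the tritronqu\'ee solution they are therefore Belyi functions, that is, their critical values are $0,1,\infty$.
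\end{itemize}
\end{main}

This collects Theorems 1, 2, 6, 7 and 9 of \cite{masoero}.\footnote{The numbering is that of the arXiv version. We have restored the factor $-2$ in (\ref{eq:norm}). The permutations of $0,1,\infty$ are removed there by imposing (\ref{eq:tri}).}

\begin{rem*}
In \cite{masoero}, part (ii) is phrased in terms of Stokes multipliers, which carry the same information. For $k\in\bb{Z}$ put $e_k=\psi_k$ in the case (\ref{eq:cubic}) and $e_k=(-1)^k(z-y)^{1/2}\psi_k$ in the case (\ref{eq:pert}). These functions are entire (see Section \ref{sec:cubic}), and (\ref{eq:asym}) gives $e_{k+5}=ie_k$ and $e_{k-1}=e_{k+1}+\sigma_ke_k$. The numbers $\sigma_k$ are the Stokes multipliers. They determine the lines $\bb{C}e_k$ up to a linear isomorphism, and hence the monodromy data. Conversely, if two equations have the same monodromy data, some linear isomorphism sends each $\tilde e_k$ to a multiple $c_ke_k$. Then $c_{k-1}=c_{k+1}$ and $c_{k+5}=c_k$, so the $c_k$ are all equal and $\tilde\sigma_k=\sigma_k$. In these terms (\ref{eq:tri}) means $\sigma_2=\sigma_{-2}=0$.
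\end{rem*}

\section{P-I and the Cubic Oscillator}\label{sec:cubic}

Fix a solution $y$. Its standard linear problem \cite{kapaev} is
\begin{equation}\label{eq:lax}
\phi_{\lambda\lambda}=(z+2y)\phi\,,\qquad \phi_z=2(y-z)\phi_\lambda-y'\phi\,.
\end{equation}
For $\Phi=(\phi,\phi_\lambda)^T$ this reads $\Phi_z=\mathcal{A}\Phi$, $\Phi_\lambda=\mathcal{B}\Phi$, with
\begin{equation*}
\mathcal{A}=\begin{pmatrix}-y'&2(y-z)\\ \lambda-2(z^2+yz+y^2)&y'\end{pmatrix},\qquad
\mathcal{B}=\begin{pmatrix}0&1\\ z+2y&0\end{pmatrix},
\end{equation*}
and the compatibility condition $\mathcal{A}_\lambda-\mathcal{B}_z+[\mathcal{A},\mathcal{B}]=0$ is P-I.

At a pole we have $z+2y=2t^{-2}+z+O(t^2)$, so the first equation has a regular singular point. Substituting $\phi=\sum_{j\ge0}c_jt^{j-1}$ gives
\begin{equation*}
j(j-3)c_j=zc_{j-2}+(\text{a combination of }c_0,\dots,c_{j-4})\,.
\end{equation*}
Hence $c_1=0$, the coefficients $c_0,c_3$ are free, and no logarithm occurs. The solutions of (\ref{eq:lax}) are therefore single valued. They form a two-dimensional space $E$ of functions that are entire in $z$, and near a pole
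\begin{equation}\label{eq:philaurent}
\phi(z,\lambda)=\psi(z)\,t^{-1}+O(t)\,.
\end{equation}

Since $\mathcal{A}^2=(4z^3-2\lambda z+h)I$, the first row of $\Phi_{zz}=(\mathcal{A}_z+\mathcal{A}^2)\Phi$ is
\begin{equation}\label{eq:heat}
\phi_{zz}+2\phi_\lambda=(4z^3-2\lambda z+h)\,\phi\,.
\end{equation}
This form of the linear problem is due to Suleimanov \cite{suleimanov}; see also \cite{zabrodin}. At a fixed regular $\lambda$, the second equation of (\ref{eq:lax}) expresses $\phi_\lambda$ through $\phi$ and $\phi_z$. Inserting this in (\ref{eq:heat}), we find that $\phi\mapsto(z-y)^{-1/2}\phi(\cdot,\lambda)$ is an isomorphism from $E$ onto the solutions of (\ref{eq:pert}). Let $L_k\subset E$ be the line that corresponds to the solutions subdominant on $\ell_k$.

\begin{lem}\label{lem:iso}
The line $L_k$ does not depend on $\lambda$. If $\phi\in L_k$, then $\phi(z,\lambda)\to0$ along $\ell_k$, uniformly for $\lambda$ on any compact smooth path of regular points.
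\end{lem}
\begin{proof}
Let $\phi$ belong to the line defined at the initial point $\lambda_0$ of the path. By (\ref{eq:asym}), Cauchy's estimate for $\phi_z$, and (\ref{eq:lax}), we have $\|\Phi(z,\lambda_0)\|=O(e^{-|z|^2})$ along $\ell_k$. On the path $\|\mathcal{B}\|=O(1+|z|)$, so Gronwall's inequality gives
$\|\Phi(z,\lambda)\|\le e^{C(1+|z|)}\|\Phi(z,\lambda_0)\|\to0$.
In particular $\phi$ is subdominant on $\ell_k$ at every point of the path.
\end{proof}

\begin{lem}\label{lem:residue}
If $y$ has the expansion (\ref{eq:laurent}) at $a$, then (\ref{eq:cubic}) has the monodromy data of $y$.
\end{lem}
\begin{proof}
Fix a small $r>0$. For $\phi\in E$, the residue in (\ref{eq:philaurent}) is
\begin{equation*}
\psi(z)=\frac1{2\pi i}\oint_{|\lambda-a|=r}\phi(z,\lambda)\,d\lambda\,.
\end{equation*}
By (\ref{eq:laurent}), $h=-2t^{-1}-28b+O(t)$. Take residues in (\ref{eq:heat}). The derivative $\phi_\lambda$ has none, and $h\phi$ has residue $-28b\psi$. Hence $\psi$ solves (\ref{eq:cubic}).

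If $\phi\neq0$ has leading term $c(z)t^n$, the coefficient of $t^{n-1}$ in (\ref{eq:heat}) gives $2nc=-2c$, so $n=-1$. Thus $\phi\mapsto\psi$ is an isomorphism from $E$ onto the solutions of (\ref{eq:cubic}). If $\phi\in L_k$, then by Lemma \ref{lem:iso} the integrand tends uniformly to zero along $\ell_k$. So the isomorphism sends $L_k$ to the solutions subdominant on $\ell_k$.
\end{proof}

The next lemma is a scalar form of the usual uniqueness argument for inverse monodromy problems. Bennewitz \cite{bennewitz} uses the same device for the Borg--Marchenko theorem.

\begin{lem}\label{lem:liouville}
Consider (\ref{eq:cubic}) and a second equation, which is either a cubic oscillator with the same $a$ or a perturbed oscillator with $\lambda=a$. If the two have the same monodromy data, they have the same potential.
\end{lem}
\begin{proof}
Choose ratios of solutions $\phi/\chi$ and $\tilde\phi/\tilde\chi$ with the same finite asymptotic values $w_k$. In the perturbed case multiply $\tilde\phi,\tilde\chi$ by $(z-y)^{1/2}$, so that all four functions are entire. The function $H=\phi\tilde\chi-\chi\tilde\phi$ satisfies
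\begin{equation*}
(w_k-w_{k+1})H=(\phi-w_k\chi)(\tilde\phi-w_{k+1}\tilde\chi)-(\phi-w_{k+1}\chi)(\tilde\phi-w_k\tilde\chi)\,.
\end{equation*}
In $W_k$ the exponentials of (\ref{eq:asym}) cancel in both products, so $H=O(1/z)$ there. The five sectors cover the plane, and Liouville's theorem gives $H=0$. The two ratios are thus equal, and so are their Schwarzian derivatives.
\end{proof}

\begin{proof}[Proof of part (ii)]
One implication is Lemma \ref{lem:residue}. Conversely, suppose that (\ref{eq:cubic}) has the monodromy data of $y$. If $a$ were regular, Lemma \ref{lem:liouville} would make the potential of (\ref{eq:pert}) a polynomial, which it is not. So $a$ is a pole, with some coefficient $b'$, and Lemmas \ref{lem:residue} and \ref{lem:liouville} give $b'=b$.

Since $w_k\ne w_{k+1}$ and five is odd, the $w_k$ take at least three values. Hence for each pole exactly one solution of (\ref{eq:norm}) has the asymptotic values $(w_k)$. These functions are coverings by part (i), which we prove next.
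\end{proof}

\section{Branched Coverings of the Sphere}\label{sec:coverings}

We begin with the classical count of singularities, which gives one half of part (i).

\begin{lem}\label{lem:count}
If $\{f,z\}$ is a polynomial of degree $d\ge0$, then $f$ is a branched covering with $d+2$ transcendental singularities and no critical points.
\end{lem}
\begin{proof}
After a rotation (\ref{eq:LG}) applies. There are no critical points, because the Wronskian of two independent solutions does not vanish. Each ray $\ell_k$ determines a singularity $U(\e)$ over $w_k$. If another ray determined the same one, the connected set $U(\e)$ would meet $\ell_{k-1}$ or $\ell_{k+1}$ far from the origin, where $f$ is close to $w_{k\pm1}\ne w_k$. So these $d+2$ singularities are distinct.

Now let $f$ have a limit along a curve $\Gamma\to\infty$. If $\Gamma$ meets some $\ell_k$ arbitrarily far out, it determines the same singularity as $\ell_k$. Otherwise it ends in one sector $W_k$. There $f$ is a M\"obius transform of $\psi_k/\psi_{k+1}=e^{-\zeta}$, and
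\begin{equation*}
\zeta\sim Cr^{(d+2)/2}e^{is}\quad\text{for}\quad z=re^{2i(\pi k+s)/(d+2)}\,,\quad 0\le s\le\pi\,,
\end{equation*}
with $C>0$. This holds in a wider sector too, so it can be differentiated in $s$. Along $\Gamma$ the function $e^{-\zeta}$ has a limit while $\zeta\to\infty$, so $\re\zeta\to\pm\infty$. Suppose that the sign is $+$. For large $r$, the function $\re\zeta$ is large for $s\le\pi/4$, decreasing for $\pi/4\le s\le3\pi/4$, and negative for $s\ge3\pi/4$. Hence $\re\zeta\to+\infty$, and $f\to w_k$, uniformly on the circular arcs that join the points of $\Gamma$ to $\ell_k$. So $\Gamma$ determines the same singularity as $\ell_k$. The other sign leads in the same way to $\ell_{k+1}$.
\end{proof}

\section{Combinatorics of Coverings}\label{sec:comb}

In this section $f$ is a branched covering with no critical points and with $p$ transcendental singularities, $0<p<\infty$. Draw a smooth Jordan curve $\gamma$ through the branching locus $B$, and let $\Pi^\pm$ be the two domains it bounds. We call the components of $f^{-1}(\Pi^\pm)$ \emph{tiles} and those of $f^{-1}(\gamma)$ \emph{lines}. Since there are no critical points, the lines form a locally finite family of disjoint smooth curves.

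A tile is mapped bijectively onto $\Pi^+$ or $\Pi^-$. The inverse map extends continuously to $\gamma$, except at those points of $B$ where it runs into a singularity. We call these points the \emph{corners} of the tile. They cut $\gamma$ into arcs, whose lifts are the \emph{sides} of the tile. A side is open and closed in $f^{-1}(\gamma)$, so it is a whole line, and each line is a side of two tiles. Let $T$ be the graph with the tiles as vertices and the lines as edges. It is the line complex of $f$ with parallel edges merged.

\begin{lem}\label{lem:tree}
Every tile has at least two corners, and $T$ is a tree. The tiles with a corner in a given singularity form a doubly infinite simple path in $T$.
\end{lem}
\begin{proof}
A tile with fewer than two corners has a single side, which lies over all of $\gamma$ except at most one point. This is then the only side of the adjacent tile as well. The two tiles and their common side fill the plane, and $f$ is injective, which is false. So there are at least two corners.

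Each line therefore tends to infinity at both ends, and separates the plane by Jordan's theorem. Thus every edge disconnects the connected graph $T$, and $T$ is a tree.

A singularity is the universal covering of a punctured disc, so the lines cut it into a doubly infinite sequence of corners. This defines a walk in $T$. The walk never turns back, because the two sides at a corner are distinct. In a tree such a walk is a simple path.
\end{proof}

\subsection{Rational approximations}\label{sec:doubling}

We now carry out Nevanlinna's doubling construction \cite{nev32}, which is the one described in \cite[Section 5.3]{masoero}. Let $T_1\subset T_2\subset\cdots$ be finite subtrees exhausting $T$, and let $\Omega_j$ be the union of the tiles and lines of $T_j$. We take $T_1$ so large that $0\in\Omega_1$ and $T_1$ contains an edge of each of the $p$ paths.

Complete each tile of $T_j$ to a closed polygon by adding its sides and corners, and glue adjacent polygons along their common closed side. Since $T_j$ is a tree, the result is a closed disc $K_j$ with interior $\Omega_j$. The map $f$ extends to $K_j$ and sends $\partial K_j$ into $\gamma$. A path meets a subtree in a segment, so all the corners in one singularity become a single point of $\partial K_j$.

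Let $\iota$ be a homeomorphism of $\cp$ that fixes $\gamma$ pointwise and exchanges $\Pi^\pm$. If $\gamma$ is the real line we take complex conjugation. Glue two copies of $K_j$ along the boundary, and map the first by $f$ and the second by $\iota\circ f$. This map of a sphere to $\cp$ is a local homeomorphism except at the $p$ corner points. At each of these its local degree is the number of vertices of the corresponding segment, which is at least two.

Pull back the complex structure and uniformize the sphere. We obtain a rational function $f_j$ with exactly $p$ critical points and with branching locus $B$. The inclusion of the first copy gives a univalent function $g_j$ on $\Omega_j$ such that
\begin{equation*}
f_j\circ g_j=f\,.
\end{equation*}
We choose the coordinate on the sphere so that $\infty$ is any point of the second copy, $g_j(0)=0$ and $g_j'(0)=1$. The last two conditions make $f_j$ and $f$ agree to first order at $0$.

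\begin{thm}[Nevanlinna]\label{thm:approx}
The functions $f_j$ converge to $f$ locally uniformly in the spherical metric, and $\{f,z\}$ is a polynomial of degree $p-2$.
\end{thm}
\begin{proof}
The domains $\Omega_j$ exhaust $\bb{C}$. By Koebe's distortion theorem the $g_j$ form a normal family. Every limit $g$ is entire and univalent, with $g(0)=0$ and $g'(0)=1$, so it is the identity. Hence $g_j$ tends to the identity, and so does $g_j^{-1}$ by Rouch\'e's theorem. Therefore $f_j=f\circ g_j^{-1}\to f$.

The Schwarzian derivative of $f_j$ vanishes at infinity, and its only poles are double poles at the critical points. So $B_j\cdot\{f_j,z\}=A_j$ for some polynomials $A_j,B_j$ of degree at most $2p$, whose coefficients together form a unit vector. Passing to a subsequence, we see that $\{f,z\}$ is rational. It has no poles, since $f$ has no critical points, and it is not zero, since $f$ is not a M\"obius transformation. Its degree is $p-2$ by Lemma \ref{lem:count}.
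\end{proof}

\begin{proof}[Proof of parts (i) and (iv)]
Apply Lemma \ref{lem:count} with $d=3$ and Theorem \ref{thm:approx} with $p=5$. The substitution $z\mapsto\alpha z+\beta$ turns a Schwarzian derivative $S(z)$ into $\alpha^2S(\alpha z+\beta)$, so every cubic can be brought to the form (\ref{eq:norm}). The last sentence of (iv) follows from (iii).
\end{proof}

\section{Poles of the Tritronqu\'ee Solution}\label{sec:tri}

It remains to compute the monodromy data of the tritronqu\'ee solution. We use the solution of the first equation of (\ref{eq:lax}) that decays in $\lambda$, known in spectral theory as the Weyl solution.

\begin{lem}\label{lem:convex}
If a solution of P-I satisfies $y\sim+\sqrt{\lambda/6}$ as $\lambda\to+\infty$ on the real axis, then $L_1=L_{-1}$.
\end{lem}
\begin{proof}
We work on a half-line $\lambda\ge\lambda_0$ on which $y$ is regular and $\re y\ge0$. If $\re z\geq0$ and $u''=(z+2y)u$, then
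\begin{equation}\label{eq:convex}
(|u|^2)''=2|u'|^2+2\re(z+2y)\,|u|^2\ge0\,.
\end{equation}
Call a function of $\lambda$ \emph{small} if it is $O(e^{-M\lambda})$ for every $M>0$.

\emph{Step 1: there is a small solution for $z=0$.} Let $u_N$ solve $u''=2yu$ with $u_N(N)=0$ and with Cauchy data of norm one at $\lambda_0$. By convexity $|u_N|$ is non-increasing on $[\lambda_0,N]$. As $N\to\infty$, a subsequence converges to a solution $u\ne0$ for which $v=|u|^2$ is non-increasing. Given $M>0$, (\ref{eq:convex}) shows that $v''\ge M^2v$ for large $\lambda$, that is,
\begin{equation*}
(v'+Mv)'\ge M(v'+Mv)\,.
\end{equation*}
Since $v'+Mv$ is bounded above, it cannot be positive there. Hence $u$ is small. Taylor's formula gives
\begin{equation*}
|u'(\lambda)|\le|u(\lambda)|+|u(\lambda+1)|+\max_{[\lambda,\lambda+1]}|u''|\,,
\end{equation*}
so $u'$ is small too. The same inequality for $y$, together with P-I, gives $y'=O(\lambda)$.

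\emph{Step 2: it stays small for every $z$.} Let $\phi\in E$ be the solution with $\phi(0,\cdot)=u$. For bounded $z$ we have $\|\mathcal{A}\|=O(\lambda)$. Gronwall's inequality on the segment $[0,z]$ gives $\|\Phi(z,\lambda)\|\le e^{C(z)\lambda}\|\Phi(0,\lambda)\|$ for large $\lambda$, so $\phi(z,\cdot)$ is small. A convex function that tends to zero is non-increasing. Hence
\begin{equation}\label{eq:monotone}
|\phi(z,\lambda_0+1)|\le|\phi(z,\lambda_0)|\qquad\text{whenever }\re z\ge0\,.
\end{equation}

\emph{Step 3: it is subdominant on both $\ell_1$ and $\ell_{-1}$.} These two rays lie in the right half-plane. Suppose that $\phi\notin L_1$. Then $\phi$ has a non-zero component along $L_0$ in $E=L_0\oplus L_1$, and this component dominates on $\ell_1$. By (\ref{eq:asym}), for each fixed $\lambda\ge\lambda_0$,
\begin{equation*}
\phi(z,\lambda)\sim c(\lambda)\,z^{-1/4}\exp\big(-\tfrac45z^{5/2}+\lambda z^{1/2}\big)\quad\text{along }\ell_1\,,\qquad c(\lambda)\ne0\,,
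\end{equation*}
with principal branches. So $\phi(z,\lambda_0+1)/\phi(z,\lambda_0)$ is asymptotic to a non-zero multiple of $\exp(z^{1/2})$, which is unbounded on $\ell_1$. This contradicts (\ref{eq:monotone}). Thus $\phi\in L_1$, and in the same way $\phi\in L_{-1}$.
\end{proof}

\begin{proof}[Proof of part (iii)]
Let $y$ be the tritronqu\'ee solution and $\omega=e^{\pm2\pi i/5}$. The function $\tilde y(\lambda)=\omega^2y(\omega\lambda)$ solves P-I, and the solutions of its linear problem are the functions $\phi(\omega^{-2}z,\omega\lambda)$, $\phi\in E$. As $\lambda\to+\infty$,
\begin{equation*}
\tilde y(\lambda)\sim-e^{\pm4\pi i/5}e^{\pm\pi i/5}\sqrt{\lambda/6}=+\sqrt{\lambda/6}\,.
\end{equation*}
By Lemma \ref{lem:convex}, some non-zero $\phi\in E$ is subdominant on both $\omega^{-2}\ell_1$ and $\omega^{-2}\ell_{-1}$. The two choices of $\omega$ give $w_{-1}=w_2$ and $w_{-2}=w_1$. Consecutive asymptotic values differ, so $w_0,w_1,w_2$ are distinct, and a M\"obius transformation gives (\ref{eq:tri}).

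By (ii), it remains to show that each class of coverings in (iii) contains exactly one function satisfying (\ref{eq:norm}) and (\ref{eq:tri}). By (i) we can achieve (\ref{eq:norm}). The affine changes that preserve this form are the five rotations $z\mapsto e^{2\pi ij/5}z$, and they shift the index $k$. The $w_k$ lie in $\{0,1,\infty\}$ and consecutive ones differ, so one value occurs once and the other two alternate on the remaining four rays. Exactly one rotation puts the single value at $k=0$. Then exactly one permutation of $0,1,\infty$ gives (\ref{eq:tri}).
\end{proof}

The Main Theorem is proved.

\section{Line Complexes and Rational Approximants}\label{sec:complements}

This section is not needed for the Main Theorem. It reproves the results of \cite{masoero} that make the theorem effective.

\subsection{Labelling the poles}

Lemma \ref{lem:tree} and the doubling construction remain valid when $f$ is defined on any open simply connected Riemann surface $X$. This gives nothing new, by the following lemma.

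\begin{lem}[Nevanlinna]\label{lem:parabolic}
If $f:X\to\cp$ is a branched covering with no critical points and $p$ logarithmic singularities, $0<p<\infty$, then $X$ is conformally the plane.
\end{lem}
\begin{proof}
Suppose that $X$ is the disc. A subsequence of the $g_j$ converges to a univalent function $g$. Replace $X$ by $g(X)\subsetneq\bb{C}$ and $f$ by $f\circ g^{-1}$. The proof of Theorem \ref{thm:approx} then shows that $\{f,z\}$ is rational.

The boundary of $X$ has no isolated points, so some disc $\Delta$ centred on it contains no pole of $\{f,z\}$. Solving the linear equation, we extend $f$ from a component $U$ of $X\cap\Delta$ to a locally univalent function $F$ on $\Delta$. Let $\xi\in\partial U\cap\Delta$, so that $\xi\notin X$. If $F(\xi)\notin B$, the local inverse of $F$ at $\xi$ agrees on an open set with a branch of $f^{-1}$. That branch continues to $F(\xi)$ with values in $X$, which is impossible. So $\partial U\cap\Delta$ lies in the discrete set $F^{-1}(B)$. Then $U$ is $\Delta$ minus a discrete set, and the centre of $\Delta$ is an isolated boundary point of $X$, a contradiction.
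\end{proof}

\begin{thm}[{\cite[Section 8]{masoero}}]
The line complexes of the coverings in part (iii), and hence the poles of the tritronqu\'ee solution, are classified by the pairs of integers $n,m\ge0$.
\end{thm}
\begin{proof}
Take $\gamma=\bb{R}\cup\{\infty\}$ and let $0$ be the value with a single singularity. Every tile is a digon or a triangle. If $T_j$ has $N$ vertices, then $f_j$ has degree $N$. The total number of corners is the sum of the local degrees of $f_j$ at its five critical points, which is $2N+3$ by the Riemann--Hurwitz formula. So there are exactly three triangles. They all lie on the path of the singularity over $0$. The only remaining permutation, $w\mapsto w/(w-1)$, exchanges the two half-planes. We use it to put the middle triangle over the upper one.

Call a line \emph{short} if it lies over just one of the three intervals cut out by $0,1,\infty$. All sides of a triangle are short, and exactly one side of a digon is. So the middle triangle is separated from the other two, across its sides over $(0,1)$ and $(-\infty,0)$, by even numbers $2n$ and $2m$ of digons. An infinite chain of digons starts at each of the five other sides of the triangles. These data determine the covering.

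Conversely, gluing half-planes in this pattern gives, for any $n,m\ge0$, an open simply connected surface with five singularities and no critical points. It is the plane by Lemma \ref{lem:parabolic}.
\end{proof}

\subsection{The Riemann problem}

In \cite{masoero} the approximants are computed from the linear system below. By M\"obius transformations we may assume that all critical points and critical values are finite.

\begin{thm}[{\cite[Theorem 11]{masoero}}]
Let $z_1,\dots,z_s$ be distinct points, let $b_1,\dots,b_s$ take at least three values, and let $\nu_i$ be positive integers with $\sum_i\nu_i=2N-2$ and $\sum_{b_i=w}\nu_i\le N-1$ for every $w$. Let $P,Q$ be polynomials of degree at most $N$, not both zero, with
\begin{equation*}
P-b_iQ=O\big((z-z_i)^{\nu_i+1}\big)\,,\quad i=1,\dots,s\,.
\end{equation*}
Then $P,Q$ are coprime, and the critical points of $P/Q$ are exactly the $z_i$, with multiplicities $\nu_i$ and values $b_i$. The pair $(P,Q)$ is unique up to a constant factor.
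\end{thm}
\begin{proof}
Let $W=P'Q-PQ'$, so that $\deg W\le2N-2$. If $W=0$, then $(P,Q)=(\alpha S,\beta S)$, and $S$ vanishes to order at least $\nu_i+1$ at every $z_i$ with $\alpha\ne b_i\beta$. This makes at least $(N-1)+2$ zeros, which is too many. So $W\ne0$.

Since $W=(P-b_iQ)'Q-(P-b_iQ)Q'$, the order of $W$ at $z_i$ is at least $\nu_i$, and it is larger if $Q(z_i)=0$. Counting degrees, we get $W=c\prod_i(z-z_i)^{\nu_i}$ and $Q(z_i)\ne0$ for all $i$. A common zero of $P,Q$ would be a zero of $W$, so there is none. The formula $(P/Q)'=W/Q^2$ gives the stated critical points, and the Riemann--Hurwitz formula leaves room for no others. Finally, $(P,Q)\mapsto Q(z_1)$ is injective on the space of solutions, so this space has dimension at most one.
\end{proof}

\end{document}
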